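\documentclass[10pt,aps,prd,twocolumn]{revtex4-1}
\usepackage{acronym,amsmath,textcomp}

\begin{document}

\title{How to follow the $r$-modes of known pulsars through avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for gravitational waves from $r$-modes of known pulsars use parameter ranges derived for fluid stars, which fail near avoided crossings with crust or buoyancy modes.
We derive ranges for slowly rotating stars with any number of coupled modes and any coupling strengths.
The spin-down ranges depend on the couplings only through the fraction $u$ of the mode's energy that is potential and the distance to the nearest other mode.
For a typical star, the signal leaves the standard range once $u$ exceeds $2\times10^{-4}$ for the Crab or $9\times10^{-4}$ for PSR~J0537\textminus6910.
Using the pulsar's timing solution, we construct a template bank with a proven worst case mismatch for any spin history.
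For the signals considered previously, its size grows as the third rather than the sixth power of the integration time, is 30 times smaller for a year of the Crab, and is within a factor of eight of the minimum for any bank.
We estimate that covering a whole crossing in J0537\textminus6910 between glitches costs about 10\% in strain sensitivity.
\end{abstract}

\maketitle

\acrodef{EM}{electromagnetic}
\acrodef{GW}{gravitational wave}

\section{Introduction}

A pulsar that sustains an $r$-mode emits a continuous \ac{GW} at a frequency $f$ near $1.5$ times its spin frequency $\nu$.
The exact ratio depends on the structure of the star, so even a precisely timed pulsar calls for a bank of templates.
The standard prescription is that of Caride \textit{et al.}~\cite{Caride}.
They took $f/\nu = A - B\nu^2/\nu_K^2$, with $\nu_K$ the Kepler frequency, and turned ranges of $A$ and $B$ into ranges of $f$, $\dot f$, and $\ddot f$.
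Their template count grows with integration time as $T^6$ and reaches $3\times10^{12}$ for a year of the Crab.

That relation underlies the searches for the Crab~\cite{Rajbhandari} and for PSR~J0537\textminus6910~\cite{Fesik, LVK}.
Its coefficients have since been refined~\cite{Ghosh}, most recently in full general relativity at rapid rotation~\cite{Thakur}.
A search for PSR~J0435+3233 has also allowed for differential rotation~\cite{McGloughlin}.
These refinements concern fluid stars, and as far as we know the searches have all used phases polynomial in time.

Real stars have solid crusts and stratified interiors, whose modes undergo avoided crossings with the $r$-mode~\cite{Levin, YoshidaLee, Glampedakis, Kantor}.
Caride \textit{et al.} assumed that the pulsar is far from any crossing, and identified the crossings as an open problem that could make some pulsars undetectable.
Calculations for particular crust models do not settle it, because a search must cover every plausible model.
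We know of no published spin-down ranges that are valid inside a crossing.

Here we derive such ranges and a template bank to cover them.
We first obtain an exact expression for $\dot f$, Eq.~(\ref{slope}).
It shows that an extra restoring force always pushes the signal toward the side of the standard range that has almost no margin.
We then bound all higher derivatives of the mode frequency with respect to spin, which gives the parameter space~(\ref{range0})--(\ref{range2}).
Finally we build a bank of size~(\ref{count}) whose worst case mismatch is guaranteed.
For a fluid star this bank has $O(T^3)$ templates, and Eq.~(\ref{lower}) shows that no bank can do better than this scaling.

Several ingredients are borrowed.
Taking the phase from an \ac{EM} ephemeris is routine for searches at $2\nu$~\cite{Pitkin}.
Caride \textit{et al.} noted that $\ddot f$ is in principle fixed by the other parameters, although they did not use this to reduce the search.
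The perturbation methods are classical~\cite{Kato}, and the lower bound adapts an argument of Foschi~\cite{Foschi}.

\section{Assumptions}

\subsection{Physics}

We assume that the low frequency modes with azimuthal number two obey
\begin{equation}
\label{pencil}
\left( \sigma^2 - \sigma\nu G - C \right) \xi = 0 .
\end{equation}
Here $\sigma>0$ is the frequency of a retrograde mode in the corotating frame, in~Hz.
The displacement $\xi$ is expanded in a finite basis, orthonormal with respect to kinetic energy.
The Hermitian matrix $G$ represents the Coriolis force.
The positive semidefinite matrix $C$ represents elasticity, buoyancy, and any other restoring force that survives without rotation.
Neither depends on $\nu$.
Otherwise they are arbitrary, and none of our bounds depends on the size of the basis.

In Newtonian theory Eq.~(\ref{pencil}) is the usual pulsation equation~\cite{LyndenBell} with sound waves filtered out and centrifugal deformation dropped.
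It is also the general form of a conservative linear system with a gyroscopic force proportional to the spin.
We assume that relativity changes the matrices but not this form.

The fluid $r$-mode is a unit eigenvector $\xi_r$ of $G$, with eigenvalue $2-A$.
We add the centrifugal correction as in Ref.~\cite{Caride}, so that
\begin{equation}
\label{fnu}
f/\nu = 2 - \kappa(\nu) - \beta\nu^2, \qquad \kappa = \sigma/\nu ,
\end{equation}
where $\sigma(\nu)$ is a continuous branch of solutions and $\beta = B/\nu_K^2$.
Setting $C=0$ recovers the signals of Ref.~\cite{Caride}.
We keep the ranges used there, $A_{\min}=1.39$, $A_{\max}=1.57$, and $0\le\beta\le\beta_{\max}=0.195/(506\mbox{ Hz})^2$.

It is convenient to write Eq.~(\ref{pencil}) in first order form (compare Ref.~\cite{Dyson}) as $H\psi=\sigma\psi$, where
\begin{equation}
\label{H}
H = \begin{pmatrix} \nu G & C^{1/2} \\ C^{1/2} & 0 \end{pmatrix},
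\quad
\psi = \begin{pmatrix} \psi_1 \\ \psi_2 \end{pmatrix}
\propto \begin{pmatrix} \sigma\xi \\ C^{1/2}\xi \end{pmatrix},
\end{equation}
and $\psi^\dagger\psi=1$.
Let $Q$ project onto the second block, and define
\begin{equation}
u = \psi^\dagger Q\psi , \qquad w = \left| \xi_r^\dagger \psi_1 \right|^2 .
\end{equation}
Thus $u$ is the fraction of the mode's corotating energy that is potential, and $w$ is the fraction that is kinetic energy of the $r$-mode pattern.
In Newtonian theory the current quadrupole is proportional to the overlap with $\xi_r$, so modes with small $w$ are faint.

Eigenvectors of $G$ annihilated by $C$ solve Eq.~(\ref{pencil}) at every spin and couple to nothing.
If the radiating mode is one of them, then $u=0$ and $\kappa$ is constant.
If not, then $u>0$ and we delete them all from the basis.

The search is specified by numbers $U\le1/2$, $\bar\kappa$, $w_{\min}$, and $\gamma\ge1$.
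Over the interval of spins reached during the observation we require
\begin{equation}
\label{class}
u\le U, \quad \kappa\le\bar\kappa, \quad w\ge w_{\min}, \quad
|\sigma_j-\sigma| \ge \sigma/\gamma ,
\end{equation}
where $\sigma_j$ runs over the other eigenvalues of $H$, counted with multiplicity.
The last condition is not needed if $u=0$.
The restriction $u\le1/2$ is equivalent to $\xi^\dagger G\xi\ge0$, meaning that the Coriolis force helps to restore the mode.
Hence $U=1/2$ admits everything from a pure $r$-mode to a purely elastic retrograde mode.

As in Ref.~\cite{Caride}, the mode is assumed to follow the spin adiabatically, so that Eq.~(\ref{fnu}) holds at each time.
Unlike Ref.~\cite{Caride}, we require an \ac{EM} timing solution $\nu(t)$ concurrent with the \ac{GW} data.
It may be any positive piecewise continuous function, so timing noise and glitches are allowed.

\subsection{Data analysis}

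We consider matched filtering with the $\mathcal{F}$-statistic~\cite{JKS, Cutler} at a known sky position, with $t$ the barycentered time.
We make the customary approximation of keeping only phase terms in the mismatch~\cite{Prix}.
A phase error $\delta\Phi(t)$ then loses a fraction $m = 1-|\langle e^{i\delta\Phi}\rangle|^2$ of the power signal-to-noise ratio.
The brackets denote an average over the data, which may be weighted.

Write $\|\delta\Phi\|$ for the standard deviation of $\delta\Phi$ under this average.
Averaging over two independent times and using $1-\cos x\le x^2/2$ gives
\begin{equation}
\label{mismatch}
m = \left\langle\left\langle 1-\cos\left[\delta\Phi(t)-\delta\Phi(t')\right] \right\rangle\right\rangle
\le \|\delta\Phi\|^2 .
\end{equation}
The usual metric mismatch~\cite{Owen} is therefore an upper bound for phase errors of any size.

If the phase is lost at a glitch, one can sum $\mathcal{F}$ over the segments between glitches.
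Applying Eq.~(\ref{mismatch}) to each segment shows that it still holds, with $\|\delta\Phi\|^2$ the weighted mean of the variances within segments.
Our construction uses only the fact that $\|\cdot\|$ comes from an inner product and is no larger than the root mean square.
It therefore applies to both kinds of search.

\section{Parameter space}

We expand $f/\nu$ in powers of the measured function
\begin{equation}
\eta(t) = \nu(t)^2/\nu_0^2 - 1 ,
\end{equation}
where $\nu_0=\nu(t_0)$ is the spin at a reference time within the observation.
The coefficients of this expansion are our search parameters.
We write $\epsilon=\max|\eta|$ and assume $\epsilon<1$.
For the Crab over a year, $\epsilon\simeq4\times10^{-4}$.

\subsection{General expressions}

Let $H$, $\psi$, $u$, and $\sigma_0=\kappa_0\nu_0$ be evaluated at $\nu_0$, and suppose $u>0$.
At another spin put $\zeta=\kappa(\nu)/\kappa_0$ and $z=\sigma_0\zeta$.
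Dividing Eq.~(\ref{pencil}) by $1+\eta$ gives
\begin{equation}
\left[ z^2 - z\nu_0 G - C/(1+\eta) \right]\xi=0 .
\end{equation}
In terms of $\chi=(z\xi,\, C^{1/2}\xi/(1+\eta))$ this reads $H\chi=z(1+\eta Q)\chi$, or
\begin{equation}
\label{projector}
\left( H/\sigma_0 - XQ \right)\chi=\zeta\chi, \qquad X=\eta\zeta .
\end{equation}
The change of spin has become a perturbation by a projector.
This is why the sizes of $G$ and $C$ drop out of the bounds.

Let $\Pi=1-\psi\psi^\dagger$ and $v=\Pi Q\psi$, so that $v^\dagger v=u(1-u)$.
On the range of $\Pi$ define $S=\sigma_0(\sigma_0-H)^{-1}$, whose norm is at most $\gamma$ by Eq.~(\ref{class}).
Eliminating $\Pi\chi$ from Eq.~(\ref{projector}) leaves the scalar equation
\begin{equation}
\label{schur}
\zeta-1 = -uX + X^2 v^\dagger \left[ S^{-1}+\zeta-1+X\Pi Q\Pi \right]^{-1} v .
\end{equation}

We first show that Eq.~(\ref{schur}) has an analytic solution.
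Take complex $|\eta|<1/(6\gamma)$ and $|\zeta-1|\le u/(3\gamma)$.
Then $|X|<2/(9\gamma)$ and $\gamma(|\zeta-1|+|X|)<5/9$.
The inverse therefore has a convergent Neumann series and norm less than $9\gamma/4$.
The right side of Eq.~(\ref{schur}) has modulus less than
\begin{equation}
\frac{u}{\gamma}\left( \frac29+\frac{4}{81}\cdot\frac94 \right)=\frac{u}{3\gamma}.
\end{equation}
By Rouch\'e's theorem there is exactly one root $\zeta$ in the disk.
It is simple, hence analytic in $\eta$, and it equals one at $\eta=0$.
Writing $\zeta=1+\sum_{k\ge1}c_k\eta^k$, Cauchy's estimate gives
\begin{equation}
\label{cauchy}
|c_k| \le 2u\,(6\gamma)^{k-1}.
\end{equation}

The first three coefficients matter most, and we can find them exactly.
Expanding the inverse in Eq.~(\ref{schur}) yields $\zeta=1-uX+aX^2-bX^3+O(X^4)$, with
\begin{equation}
a=v^\dagger Sv, \qquad b=v^\dagger S(Q-u)Sv .
\end{equation}
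Substituting $X=\eta\zeta$ and matching powers of $\eta$, we find
\begin{equation}
\label{ck}
c_1=-u, \quad c_2=u^2+a, \quad c_3=-u^3-3ua-b .
\end{equation}
For $u\le1/2$ the norm of $Q-u$ is at most $1-u$.
Thus $|a|\le\gamma u(1-u)$ and $|b|\le\gamma^2u(1-u)^2$.
Maximizing over $u\le U$ gives $|c_k|\le K_k$, where
\begin{eqnarray}
K_2 &=& U^2+\gamma U(1-U), \nonumber\\
\label{K}
K_3 &=& U^3+3\gamma U^2(1-U)+\gamma^2\min(U,4/27), \\
K_k &=& 2U(6\gamma)^{k-1} \qquad (k\ge4). \nonumber
\end{eqnarray}
If $u=0$ all the $c_k$ vanish, so these results hold in that case too.

The value of $c_1$ is a Hellmann--Feynman relation.
Since the reference spin was arbitrary, it says that
\begin{equation}
\label{HF}
d\ln\kappa/d\ln\nu=-2u
\end{equation}
all along the branch.
Differentiating Eq.~(\ref{fnu}) then gives
\begin{equation}
\label{slope}
\dot f/\dot\nu = f/\nu + 2u\kappa - 2\beta\nu^2 .
\end{equation}
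The range in Ref.~\cite{Caride} is $-2\beta_{\max}\nu^2\le\dot f/\dot\nu-f/\nu\le0$.
\emph{The signal lies outside that range whenever $u\kappa>\beta\nu^2$}, whatever the nature of the extra restoring force.

To bound the frequency itself, contract the first block of $H\psi=\sigma\psi$ with $\xi_r$:
\begin{equation}
\left[ \sigma-(2-A)\nu \right]\xi_r^\dagger\psi_1 = \left( C^{1/2}\xi_r \right)^\dagger\psi_2 .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
\label{shift}
\left| \sigma-(2-A)\nu \right| \le \Sigma\sqrt{u/w}, \qquad \Sigma^2=\xi_r^\dagger C\xi_r .
\end{equation}
Evaluating $\Sigma$ requires only the undisturbed $r$-mode pattern, not a solution of the coupled problem.

We can now write $f/\nu=\sum_k\lambda_k\eta^k$, with $\lambda_0=f(t_0)/\nu_0$, $\lambda_1=u\kappa_0-\beta\nu_0^2$, and $\lambda_k=-\kappa_0c_k$ for $k\ge2$.
The parameter space is
\begin{gather}
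\label{range0}
A_{\min}-\beta_{\max}\nu_0^2-\delta_A \le \lambda_0 \le A_{\max}+\delta_A, \\
\label{range1}
-\beta_{\max}\nu_0^2 \le \lambda_1 \le \bar\kappa U, \\
\label{range2}
|\lambda_k| \le \bar\kappa K_k \qquad (k\ge2),
\end{gather}
where $\delta_A=(\Sigma/\nu_0)\sqrt{U/w_{\min}}$.
Every pair $(\kappa,u)$ with $\kappa>0$ and $0\le u\le1/2$ occurs already for $1\times1$ matrices.
The upper limit on $\lambda_1$ therefore cannot be lowered using $U$ and $\bar\kappa$ alone.

Truncating at order $d\ge1$ and integrating gives the phase
\begin{equation}
\label{phase}
\Phi=\Phi_0+2\pi\sum_{k=0}^d\lambda_k\theta_k+\Phi_R,
\quad
\theta_k(t)=\int_{t_0}^t\nu\eta^k\,dt' .
\end{equation}
The functions $\theta_k$ are known from \ac{EM} timing, and $\theta_0$ is simply the number of rotations.

To bound the remainder $\Phi_R$, use any intermediate spin as the reference spin in the argument above.
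This shows that $(1/k!)\,d^k\kappa/d\eta^k=\kappa c_k/(1+\eta)^k$ at that spin.
Taylor's theorem with Lagrange's remainder then gives $\|\Phi_R\|\le R_d$, where
\begin{equation}
\label{Rd}
R_d=\frac{2\pi\bar\kappa K_{d+1}}{(1-\epsilon)^{d+1}}
\left\langle \left( \int_{t_0}^t\nu|\eta|^{d+1}dt' \right)^{2} \right\rangle^{1/2}.
\end{equation}
This tends to zero with increasing $d$ whenever $6\gamma\epsilon<1-\epsilon$.
For a fluid star $U=0$, so $R_1=0$ and two parameters describe the phase exactly for any spin history.

\subsection{Numerical ranges of parameters}

We use $\nu=29.6$~Hz and $\dot\nu=-3.69\times10^{-10}$~Hz/s for the Crab.
For J0537\textminus6910 we use $62.0$~Hz and $-1.99\times10^{-10}$~Hz/s.

First we ask how large $u$ must be to defeat the standard range.
Thakur and Lim~\cite{Thakur} write the centrifugal term as $\beta\nu^2=\kappa_2(2\pi\nu)^2/(\pi G_N\bar\rho)$, where $\bar\rho$ is the mean density.
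Their RMF-NL star of mass $1.4\,M_\odot$ and radius 12.23~km has $\kappa=0.576$ and $\kappa_2=0.245$.
By Eq.~(\ref{slope}), such a star leaves the range at
\begin{equation}
u\simeq\begin{cases}
1.9\times10^{-4} & \mbox{(Crab)},\\
8.5\times10^{-4} & \mbox{(J0537\textminus6910)}.
\end{cases}
\end{equation}
Even the most forgiving values allowed in Ref.~\cite{Caride}, $\beta=\beta_{\max}$ and $\kappa=0.43$, raise these only to $1.6\times10^{-3}$ and $6.8\times10^{-3}$.

These thresholds are low.
By Eq.~(\ref{HF}), $u=10^{-3}$ corresponds to a change in $\kappa$ of only 0.14\% per octave of spin.
A crust can therefore be irrelevant to the frequency band and still decide whether a search covers the signal.

Inside a crossing $u$ is far larger.
From the results of Levin and Ushomirsky~\cite{Levin}, Idrisy \textit{et al.}~\cite{Idrisy} estimated changes in $\kappa$ of up to 20\% over about an octave, at spins of roughly 75--150~Hz.
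By Eq.~(\ref{HF}) such a change implies a mean $u$ of order $0.1$.
The location of the crossing depends on the uncertain shear modulus, and J0537\textminus6910 is not far from it.

Missing the range by this much is fatal to a search.
Van der Corput's lemma~\cite{Stein} states that $|\int e^{i\phi}dt|\le8\Lambda^{-1/2}$ on any interval where $|\phi''|\ge\Lambda$.
A template whose $\dot f$ is wrong by at least $D$ throughout a time $T$ thus recovers at most a fraction $32/(\pi DT^2)$ of the power.
For J0537\textminus6910 with $u=0.1$ and $\kappa=0.5$, the signal overshoots the range by about $1.9\times10^{-11}$~Hz/s.
With that value of $D$ and $T=1.12\times10^7$~s, the fraction is below 0.5\%.
Searches that padded the range, or used a rectangle in $(f,\dot f)$ as in Ref.~\cite{McGloughlin}, will have covered some of these signals incidentally.

Next we estimate $\Sigma$ in Newtonian theory.
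A toroidal quadrupole displacement with radial profile $W(r)$ has no buoyancy energy.
Its Rayleigh quotient is the ratio of $\int\mu_s[(rW'-W)^2+4W^2]\,dr$ to $\int\rho W^2r^2\,dr$, where $\mu_s$ is the shear modulus~\cite{Dahlen}.
The $r$-mode has $W=r^2$, so
\begin{equation}
(2\pi\Sigma)^2 = 5\int\mu_s r^4\,dr \Big/ \int\rho r^6\,dr .
\end{equation}
For illustration, take a shear speed of $10^8$~cm/s, a radius of 12~km, and a crust contributing 5\% of the denominator.
Then $\Sigma\simeq7$~Hz.
By Eq.~(\ref{shift}), every mode of J0537\textminus6910 with $w\ge u$ then lies in about 79--104~Hz, compared with 86--97~Hz for a fluid star.

In the examples with $U>0$ we take $\bar\kappa=0.75$, which accommodates this shift.
We consider $\gamma=10$ and $\gamma=40$.
For J0537\textminus6910 these correspond to gaps of about 3~Hz and 1~Hz.

\section{Computational cost}

Fix a maximum mismatch $\mu$ and choose $d$ so that $R_d<\sqrt\mu$.
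Apply the Gram--Schmidt process to $\theta_0,\ldots,\theta_d$ with the inner product of $\|\cdot\|$, dropping any direction that is linearly dependent.
This gives orthonormal functions $e_j(t)$ such that $2\pi\theta_k=\sum_{j\le k}L_{jk}e_j$, up to functions of zero norm.

The truncated phase in Eq.~(\ref{phase}) is then $\sum_jy_je_j$, with $y_j=\sum_{k\ge j}L_{jk}\lambda_k$.
If $\Delta\lambda_k$ are the lengths of the ranges~(\ref{range0})--(\ref{range2}), each $y_j$ lies in a known interval of length
\begin{equation}
W_j=\sum_{k=j}^d|L_{jk}|\,\Delta\lambda_k .
\end{equation}
Cover this box with cubes of side
\begin{equation}
s=2\left( \sqrt\mu-R_d \right)/\sqrt{d+1},
\end{equation}
and place a template at the center of each.

The truncated phase of any signal is within $s\sqrt{d+1}/2=\sqrt\mu-R_d$ of a template.
By the triangle inequality the full phase is within $\sqrt\mu$.
Equation~(\ref{mismatch}) now gives our main result:
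\emph{For any spin history, every signal of the form~(\ref{pencil})--(\ref{fnu}) that satisfies~(\ref{class}) is recovered with mismatch at most $\mu$ by a bank of}
\begin{equation}
\label{count}
N=\prod_{j=0}^d n_j, \qquad n_j=\max\left( 1,\lceil W_j/s\rceil \right)
\end{equation}
\emph{templates.}
This count includes the edges of the parameter space.

An error in the ephemeris is handled by adding the norm of the resulting phase error to $R_d$.
To first order that error is $2\pi\,df/d\nu$ times the timing residual in cycles.
Since $df/d\nu\le2$, an rms residual of $10^{-3}$ cycles adds about $0.01$.

To evaluate Eq.~(\ref{count}), take steady spin-down, uniform weights, and $t_0$ at the middle of the observation.
To leading order in $\epsilon=|\dot\nu|T/\nu_0$ we have $\eta=-\epsilon x$, with $x=2(t-t_0)/T$.
Then $\theta_k=\nu_0T(-\epsilon)^kx^{k+1}/(2k+2)$, and the $e_j$ are Legendre polynomials.
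The off-diagonal contributions to $W_j$ are negligible in our examples, and
\begin{gather}
L_{00}=\frac{\pi\nu_0T}{\sqrt3}, \quad
L_{11}=\frac{\pi\nu_0T\epsilon}{3\sqrt5}, \quad
L_{22}=\frac{2\pi\nu_0T\epsilon^2}{15\sqrt7}, \nonumber\\
\label{Lkk}
R_d=\frac{\pi\bar\kappa K_{d+1}\nu_0T\epsilon^{d+1}}{(d+2)\sqrt{2d+5}} .
\end{gather}
For a fluid star we take $d=1$.
Apart from rounding and a correction of relative size $\beta_{\max}\nu_0^2/\Delta A$, where $\Delta A=A_{\max}-A_{\min}$, the count is
\begin{equation}
\label{fluid}
N\simeq\frac{\pi^2}{6\sqrt{15}\,\mu}\,\Delta A\,\beta_{\max}\,|\dot\nu|\,\nu_0^3T^3 .
\end{equation}

No choice of templates can improve much on Eq.~(\ref{fluid}).
To show this, consider one coherent stretch with uniform weights, in which $\dot\nu$ is continuous and $\dot\nu\le-|\dot\nu|_{\min}<0$.
Let $g(t)$ be any complex waveform with $\langle|g|^2\rangle=1$.
Use $\theta=\theta_0(t)$ as the variable of integration and write $\theta_1=\varphi(\theta)$.
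Then $\varphi'=\eta$ and $\varphi''=2\dot\nu/\nu_0^2\le-p$, with $p=2|\dot\nu|_{\min}/\nu_0^2$.
The overlap of $g$ with a fluid star signal is
\begin{equation}
M(\lambda_0,\lambda_1)=\int q(\theta)\,e^{2\pi i[\lambda_0\theta+\lambda_1\varphi(\theta)]}\,d\theta ,
\end{equation}
where $q=g^*/(\nu T)$ satisfies $\int|q|^2d\theta\le1/(\nu_{\min}T)$.

We follow Foschi's proof of the sharp Strichartz inequality~\cite{Foschi}, using concavity in place of an exact parabola as in Ref.~\cite{Oliveira}.
The function $M^3$ is the Fourier transform of $\int q(x_1)q(x_2)q(x_3)\,d\omega_{y\tau}$ in the variables $(y,\tau)$, where
\begin{equation}
d\omega_{y\tau}=\delta\Big( y-\sum_i x_i \Big)\,\delta\Big( \tau-\sum_i\varphi(x_i) \Big)\,d^3x
\end{equation}
and each $x_i$ runs over the range of $\theta$.
Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}
\int|M|^6\,d\lambda_0\,d\lambda_1 \le \left( \int|q|^2d\theta \right)^3\sup_{y,\tau}\int d\omega_{y\tau} .
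\end{equation}

On the plane $\sum_ix_i=y$, use polar coordinates about the point $x_i=y/3$.
The sum $\sum_i\varphi(x_i)$ is stationary there, and its derivative along each ray is at most $-p\varrho$ at radius $\varrho$.
Each ray therefore meets a level set at most once, and contributes at most $1/p$ per unit angle.
The first delta function supplies a factor $1/\sqrt3$, so $\int d\omega_{y\tau}\le2\pi/(\sqrt3\,p)$ and
\begin{equation}
\int|M|^6\,d\lambda_0\,d\lambda_1 \le \frac{\pi\nu_0^2}{\sqrt3\,|\dot\nu|_{\min}\nu_{\min}^3T^3} .
\end{equation}

The template covers only points where $|M|^6\ge(1-\mu)^3$, while the fluid star signals fill a parallelogram of area $\Delta A\,\beta_{\max}\nu_0^2$.
Hence \emph{any bank of any waveforms that covers those signals with mismatch at most $\mu$ has}
\begin{equation}
\label{lower}
N\ge\frac{\sqrt3}{\pi}(1-\mu)^3\,\Delta A\,\beta_{\max}\,|\dot\nu|_{\min}\,\nu_{\min}^3T^3 .
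\end{equation}
For steady spin-down the ratio of Eq.~(\ref{fluid}) to this bound is $\pi^3/[18\sqrt5\,\mu(1-\mu)^3]$, which is $7.5$ at $\mu=0.2$.

\begin{table*}
\caption{\label{tab}
Template counts from Eqs.~(\ref{count}) and~(\ref{Lkk}) for $\mu=0.2$, with $\bar\kappa=0.75$ when $U>0$.
The last column is the ideal density in Ref.~\cite{Caride}, which also assumes a cubic lattice and $\mu=0.2$.
Its two year entry is the one year entry scaled by $T^6$.
}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
Pulsar & $T$ ($10^7$ s) & $U$ & $\gamma$ & $d$ & $R_d$ & $n_1$ & $n_2$ & Templates per Hz & Ref.~\cite{Caride} \\
\hline
Crab & 3.15 & 0 & -- & 1 & 0 & 181 & -- & $1.6\times10^{10}$ & $5\times10^{11}$ \\
Crab & 6.30 & 0 & -- & 1 & 0 & 724 & -- & $1.3\times10^{11}$ & $3\times10^{13}$ \\
Crab & 3.15 & 0.004 & 10 & 2 & 0.004 & 1230 & 3 & $4.1\times10^{11}$ & not covered \\
J0537\textminus6910 & 1.12 & 0 & -- & 1 & 0 & 55 & -- & $1.8\times10^{9}$ & $1.4\times10^{9}$ \\
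J0537\textminus6910 & 1.12 & 0.01 & 10 & 1 & 0.026 & 205 & -- & $7.0\times10^{9}$ & not covered \\
J0537\textminus6910 & 1.12 & 0.5 & 10 & 2 & 0.0001 & 8560 & 2 & $6.7\times10^{11}$ & not covered \\
J0537\textminus6910 & 1.12 & 0.5 & 40 & 2 & 0.002 & 8590 & 5 & $1.7\times10^{12}$ & not covered \\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} gives examples.
For a fluid Crab the bank is smaller than that of Ref.~\cite{Caride} by a factor of about 30 for one year and 250 for two years.
It never needs a third frequency derivative, since all derivatives are carried by the ephemeris.
For short integrations there is little or no gain over the ideal numbers of Ref.~\cite{Caride}, whose $\ddot f$ range can then be thinner than one template.
Those numbers omit edge effects, however, which increased the counts by about an order of magnitude in the actual Crab searches~\cite{Rajbhandari}.

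The saving can be spent on coverage instead.
With $\Sigma=7$~Hz and $w_{\min}=1/2$, the third row has a band of 6.6~Hz and a total of $2.7\times10^{12}$ templates.
That is about the size of the one year bank in Ref.~\cite{Caride}, but it reaches a value of $u$ twenty times that at which the standard range typically fails.
The last row covers a whole crossing in J0537\textminus6910 over 130 days, comparable to its interval between glitches.
Over 79--104~Hz it needs about $4\times10^{13}$ templates.

These banks are suited to fast Fourier transforms.
At fixed $y_1,\ldots,y_d$, the filter outputs for equally spaced $y_0$ are a Fourier transform of heterodyned data with respect to $\theta_0$.
Existing resampling methods~\cite{JKS, Patel, Lu} therefore apply, with the pulsar's rotation count in place of barycentric time.
One resampling serves the whole bank, and the cost per template is logarithmic in the transform length.
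We have not benchmarked a code, but at an assumed $1~\mu$s per template the last row would take about $10^4$ core-hours.

\section{Sensitivity}

The size of the bank affects sensitivity only through the threshold.
In Gaussian noise $2\mathcal{F}$ is $\chi^2$ with four degrees of freedom.
For $N$ templates, the false alarm probability at threshold $\mathcal{F}_*$ is thus at most $N(1+\mathcal{F}_*)e^{-\mathcal{F}_*}$.

With a signal, $2\mathcal{F}$ is the squared length of the recovered signal vector plus a standard Gaussian vector.
Keeping only the component along the signal shows that detection is at least 95\% probable if the optimal amplitude signal-to-noise ratio satisfies
\begin{equation}
\label{snr}
\rho_\mathrm{opt}\ge\left( \sqrt{2\mathcal{F}_*}+1.645 \right)/\sqrt{1-\mu} .
\end{equation}
At fixed data and orientation $\rho_\mathrm{opt}$ is proportional to the strain.
We use the right side of Eq.~(\ref{snr}) to compare searches, with a 5\% false alarm probability in each 0.1~Hz band.

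For a year of the Crab with $U=0$, our bank lowers $2\mathcal{F}_*$ from 62 to 55.
The required strain falls by 5\%.
For J0537\textminus6910, going from the bank of Ref.~\cite{Caride} to the last row of Table~\ref{tab} raises $2\mathcal{F}_*$ from 50 to 65.
The required strain rises by 11\%.
In return the search recovers at least 80\% of the power of signals for which the standard range may recover less than 1\%.

A larger gain comes from not having to restart at glitches.
If \ac{EM} timing keeps count of rotations through a glitch and the mode follows the spin, Eq.~(\ref{phase}) holds across it with no new parameters.

For example, the Crab search in LIGO's second observing run was split by a small glitch~\cite{Rajbhandari}.
The two parts used $4.8\times10^{10}$ templates in all, and their best strain limits were $1.3\times10^{-25}$ and $1.1\times10^{-25}$.
With $U=0$, Eq.~(\ref{count}) covers the whole $2.32\times10^7$~s and the same 5.5~Hz band with $3.6\times10^{10}$ templates.
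Squared signal-to-noise ratios add, so at a similar threshold one would expect a limit near $8.4\times10^{-26}$.
This is a forecast, not a reanalysis.

For J0537\textminus6910 the rotation count may be lost at a glitch.
One can then use the segmented norm of Sec.~II\,B, computing Eq.~(\ref{count}) and the threshold for the summed statistic.
As long as the glitches leave $G$, $C$, and $\beta$ unchanged, all segments share the same $\lambda_k$ and the glitches add no search dimensions.

\section{Discussion}

We have extended $r$-mode searches of known pulsars to stars in or near avoided crossings, with a guaranteed mismatch and without choosing a crust model.
For fluid stars the same construction reduces the template count from order $T^6$ to the optimal order $T^3$.
Equation~(\ref{slope}) also bears on existing results.
Upper limits obtained within the standard range should be read as limits on modes with $u\kappa\lesssim\beta\nu^2$, which is more restrictive than having a nearly unshifted frequency.

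The same equation matters after a detection.
A measured $\lambda_1>0$ would be evidence, within this model, for a restoring force other than the Coriolis force, with $u\ge\lambda_1/\kappa_0$.
Interpreting that signal with the fluid formulas would return a negative $B$.

The guarantees are conditional on the assumptions of Sec.~II, and theory could help with several of them.
The most useful quantity to report from mode calculations is $u$ as a function of spin, which is available from either the eigenfunction or Eq.~(\ref{HF}).
It sets the range of $\lambda_1$ and so controls the cost.

The gap condition also deserves study.
An inviscid star has a dense inertial spectrum, and while modes with no potential energy are exempt, any others kept in the model count toward $\gamma$.
A pulsar inside a crossing narrower than $\sigma/\gamma$ is not covered.
Nor have we treated damping, nonlinear mode coupling, or the dependence of the centrifugal correction on the mixing of modes.

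For data analysis, the price of the method is its reliance on concurrent timing.
If some timing noise is magnetospheric, the full ephemeris is not the true spin.
One can search with both a full and a smoothed ephemeris at twice the cost, or append their phase difference to Eq.~(\ref{phase}) as one more known function with its own coefficient.
The construction of the bank is unchanged in either case.

\begin{thebibliography}{99}

\bibitem{Caride}
S.~Caride, R.~Inta, B.~J. Owen, and B.~Rajbhandari, Phys. Rev. D \textbf{100}, 064013 (2019).

\bibitem{Rajbhandari}
B.~Rajbhandari, B.~J. Owen, S.~Caride, and R.~Inta, Phys. Rev. D \textbf{104}, 122008 (2021), arXiv:2101.00714.

\bibitem{Fesik}
L.~Fesik and M.~A. Papa, Astrophys. J. \textbf{895}, 11 (2020).

\bibitem{LVK}
R.~Abbott \textit{et al.}, Astrophys. J. \textbf{922}, 71 (2021), arXiv:2104.14417.

\bibitem{Ghosh}
S.~Ghosh, D.~Pathak, and D.~Chatterjee, Astrophys. J. \textbf{944}, 53 (2023).

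\bibitem{Thakur}
P.~Thakur and Y.~Lim, arXiv:2612.04092.

\bibitem{McGloughlin}
B.~McGloughlin \textit{et al.}, arXiv:2607.18219.

\bibitem{Levin}
Y.~Levin and G.~Ushomirsky, Mon. Not. R. Astron. Soc. \textbf{324}, 917 (2001).

\bibitem{YoshidaLee}
S.~Yoshida and U.~Lee, Astrophys. J. \textbf{546}, 1121 (2001), arXiv:astro-ph/0006107.

\bibitem{Glampedakis}
K.~Glampedakis and N.~Andersson, Phys. Rev. D \textbf{74}, 044040 (2006), arXiv:astro-ph/0411750.

\bibitem{Kantor}
E.~M. Kantor and M.~E. Gusakov, Mon. Not. R. Astron. Soc. \textbf{469}, 3928 (2017).

\bibitem{Pitkin}
M.~Pitkin and G.~Woan, Class. Quantum Grav. \textbf{21}, S843 (2004).

\bibitem{Kato}
T.~Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~II.

\bibitem{Foschi}
D.~Foschi, J. Eur. Math. Soc. \textbf{9}, 739 (2007).

\bibitem{LyndenBell}
D.~Lynden-Bell and J.~P. Ostriker, Mon. Not. R. Astron. Soc. \textbf{136}, 293 (1967).

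\bibitem{Dyson}
J.~Dyson and B.~F. Schutz, Proc. R. Soc. Lond. A \textbf{368}, 389 (1979).

\bibitem{JKS}
P.~Jaranowski, A.~Kr\'olak, and B.~F. Schutz, Phys. Rev. D \textbf{58}, 063001 (1998).

\bibitem{Cutler}
C.~Cutler and B.~F. Schutz, Phys. Rev. D \textbf{72}, 063006 (2005).

\bibitem{Prix}
R.~Prix, Phys. Rev. D \textbf{75}, 023004 (2007).

\bibitem{Owen}
B.~J. Owen, Phys. Rev. D \textbf{53}, 6749 (1996).

\bibitem{Idrisy}
A.~Idrisy, B.~J. Owen, and D.~I. Jones, Phys. Rev. D \textbf{91}, 024001 (2015).

\bibitem{Stein}
E.~M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.

\bibitem{Dahlen}
F.~A. Dahlen and J.~Tromp, \textit{Theoretical Global Seismology} (Princeton University Press, Princeton, 1998), Chap.~8.

\bibitem{Oliveira}
D.~Oliveira e Silva and R.~Quilodr\'an, Trans. Amer. Math. Soc. \textbf{370}, 6871 (2018).

\bibitem{Patel}
P.~Patel, X.~Siemens, R.~Dupuis, and J.~Betzwieser, Phys. Rev. D \textbf{81}, 084032 (2010).

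\bibitem{Lu}
N.~Lu, C.~Palomba, O.~J. Piccinni, and L.~Sun, arXiv:2609.12476.

\end{thebibliography}

\end{document}
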